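# Four sinusoids: a short proof of the Brady–McCammond theorem on posets of rank at most four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brady and McCammond proved that the orthoscheme complex of a bounded graded poset of rank at most 4 is CAT(0) if and only if the poset has no short spindles. We give a short proof using only textbook facts about CAT(κ) complexes. The main point is that, in the diagonal link of a rank 4 lattice, every closed local geodesic of length less than 2π already lies in the 1-skeleton. No galleries need to be enumerated and no loops need to be deformed.

## 1. Introduction

Let $P$ be a bounded graded poset of rank $n$, not necessarily finite, with least element $\mathbf 0$ and greatest element $\mathbf 1$. Its other elements are called *proper*. A *chamber* is a maximal chain $x=(x_0<\dots<x_n)$.

The *orthoscheme complex* $|P|$ is the order complex of $P$, with each chamber metrized by placing $x_i$ at the point $(1,\dots,1,0,\dots,0)\in\mathbb R^n$ having $i$ ones. The *diagonal link* $X=X(P)$ is the link of the edge from $\mathbf 0$ to $\mathbf 1$. It is a piecewise spherical complex whose simplices are the chains of proper elements. A loop is *short* if its length is less than $2\pi$, and a *cycle* is an embedded closed edge path.

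Two elements of an interval $[z,w]$ are *complements* in it if, within it, their only lower bound is $z$ and their only upper bound is $w$. A *global spindle* of $P$ is a cyclic sequence of distinct elements $v_1,\dots,v_{2k}$, with $k\ge2$, such that $v_{i-1}$ and $v_{i+1}$ are complements

- in $[\mathbf 0,v_i]$ for all $i$ of one parity, and
- in $[v_i,\mathbf 1]$ for all $i$ of the other parity.

Distinctness forces the $v_i$ to be proper, so they form a cycle in $X(P)$. A *spindle* is a global spindle of some interval $[z,w]$. It is *short* if its cycle in $X([z,w])$ is short.

We prove the main theorem of [BM].

**Theorem 1 (Brady–McCammond).** *Let $P$ be a bounded graded poset of rank at most $4$. Then $|P|$ is CAT(0) if and only if $P$ has no short spindles.*

Brady and McCammond deduced from it that the 5-string braid group is CAT(0).

### Previous work

The difficulty is to control closed geodesics of $X$ that leave the 1-skeleton.

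The proof in [BM] uses a computer enumeration by Elder and McCammond [EM], which yields 2 annular, 4 Möbius and 26 necklace galleries. It then uses Bowditch's theory of shrinkable loops [Bo] and deforms a geodesic into the 1-skeleton case by case.

The simplest computer-free approach we know is Charney's [C]. From it Goldman [G, Theorem 5.2] extracted a CAT(1) criterion for complexes built from the same spherical triangle. The criterion requires conditions on vertex links and fillings of certain 4-cycles and 6-cycles. The method develops geodesics onto the Coxeter sphere and reduces to a list of edge loops. Its version for type $B_3$, due to Goldman and Herron [GH], excludes small galleries by cases, rotates arcs of length $\pi$ until they hit a vertex, and applies Bowditch's theorem.

Haettel, Kielak and Schwer [HKS] and Jeong [J] reach higher ranks for noncrossing partition lattices, which embed in buildings. These results do not cover arbitrary posets.

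### What is new

We replace the enumeration, deformation and filling arguments by a direct proof of the following statement, which we have not found in the literature.

**Theorem 2.** *If $P$ is a graded lattice of rank $4$, then every short closed local geodesic in $X(P)$ lies in the 1-skeleton.*

The proof, in Section 3, views a geodesic as the graphs of four sinusoids and follows one of them from top to bottom. The lattice property is used once: two distinct elements covering $a$ have meet $a$.

Unfolding geodesics onto the sphere is an idea from [EM, C]. Unfolding through right-angled vertices, and the term "singular" below, appear in [GH]. The induction in Lemma 5 is the perspectivity argument familiar from the Jordan–Hölder theorem. Sections 2 and 4 contain the routine parts of the proof. They have counterparts in [BM, §§5–7], but we prove them here and use no result of [BM].

### Standard facts

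We use the following facts from [BH]. Complexes are piecewise Euclidean or piecewise spherical with finitely many shapes, and need not be locally finite. Points in different components are at distance $\infty$. Local geodesics have unit speed.

* **(F1)** Each component of a complex is a geodesic space. A local geodesic of finite length is a finite concatenation of segments, each lying in a simplex. Two edges meeting at a vertex form a local geodesic if and only if their distance in the link of that vertex is at least $\pi$. [BH, Chapter I.7]
* **(F2)** A space $X$ is CAT(1) if and only if its Euclidean cone is CAT(0), or equivalently $\mathbb R\times\operatorname{Cone}(X)$ is CAT(0). [BH, II.3.14]
* **(F3)** A piecewise spherical complex of dimension at most 2 is CAT(1) if and only if no vertex link contains a short cycle and the complex contains no short isometrically embedded circle. [BH, II.5.4 and II.5.6]
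* **(F4)** A CAT(1) space contains no short closed local geodesic. [BH, II.1.4]

## 2. Coordinates and the diagonal link

Assume $n\ge2$. For each chamber $x$ take a copy of the cone
$$C=\{u\in\mathbb R^n: u_1\ge\dots\ge u_n\}.$$
Identify $(x,u)$ with $(y,u)$ whenever $x_i=y_i$ for all $i$ with $u_i>u_{i+1}$. Call the resulting length space $E$. The coordinates $u_i$ are well-defined functions on $E$.

With their own length metrics, $|P|$ and $X$ are the subsets
$$|P|=\{1\ge u_1,\ u_n\ge0\},\qquad X=\Big\{\sum u_i=0,\ \sum u_i^2=1\Big\}.$$
Splitting off the direction $(1,\dots,1)$ gives $E=\mathbb R\times\operatorname{Cone}(X)$.

**Lemma 3.** *$|P|$ is CAT(0) if and only if $X$ is CAT(1).*

*Proof.* By (F2), it suffices to show that $|P|$ is CAT(0) if and only if $E$ is.

Applying $t\mapsto\min(1,\max(0,t))$ to each coordinate respects the identifications and does not increase lengths. This retracts $E$ onto $|P|$, so the inclusion $|P|\subset E$ is isometric. Hence $|P|$ is CAT(0) if $E$ is.

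Conversely, the dilations centred at $(\frac12,\dots,\frac12)$ are similarities of $E$, and they shrink any geodesic triangle into $|P|$. Hence $E$ is CAT(0) if $|P|$ is. ∎

For $n=3$, the complex $X$ is a graph with edges of length $\pi/3$.

For $n=4$, each chamber gives a triangle of $X$. Its vertices of ranks $1,2,3$ lie in the directions
$$(3,-1,-1,-1),\qquad(1,1,-1,-1),\qquad(1,1,1,-3),$$
and its angles there are $\pi/3,\ \pi/2,\ \pi/3$. Edges between adjacent ranks have length $\alpha=\arccos(1/\sqrt3)$. Edges between ranks 1 and 3 have length $\beta=\arccos(1/3)$. Since $\cos2\alpha=-1/3$, we have
$$2\alpha+\beta=\pi,\qquad \pi/4<\alpha<\beta<\pi/2. \tag{1}$$

## 3. Proof of Theorem 2

In this section $P$ is a graded lattice of rank 4. Call a point of $X$ *singular* if three of its coordinates are equal. The singular points are exactly the vertices of ranks 1 and 3.

A *sinusoid* is a function $f(t)=a\cos t+b\sin t$. It satisfies $f(t+\pi)=-f(t)$ and is determined by its values on any open interval. Two distinct sinusoids meet at times spaced exactly $\pi$ apart, and they cross whenever they meet.

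In the next two lemmas, $J$ is an open interval and $\gamma\colon J\to X$ is a local geodesic that avoids the singular points and meets the interior of some triangle. Call a time $t$ *generic* if the four coordinates of $\gamma(t)$ are distinct. Then $\gamma(t)$ lies in a unique chamber, which we denote by $x(t)$.

**Lemma 4.** *There are four distinct sinusoids, called strands, whose values at each $t\in J$, in decreasing order, are the coordinates of $\gamma(t)$. As $t$ passes a nongeneric time, $x_i(t)$ changes if and only if the strands in positions $i$ and $i+1$, counted from the top, cross.*

*Proof.* Fix $t\in J$. By (F1), $\gamma$ runs in some chamber $x$ just before $t$ and in some chamber $y$ just after $t$. Put $I=\{i:x_i\ne y_i\}$. For $i\in I$ we have $u_i=u_{i+1}$ at $\gamma(t)$. Since $\gamma(t)$ is not singular, $I$ contains no two consecutive integers.

Thus, for each $S\subset I$, replacing $x_i$ by $y_i$ for all $i\in S$ gives a chamber. Map its triangle to the unit sphere of the hyperplane $\sum u_i=0$, by taking coordinates and then interchanging coordinates $i$ and $i+1$ for each $i\in S$. This unfolds the union of these one, two or four triangles, bijectively and preserving lengths, onto the spherical region
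$$D=\{u: u_j\ge u_k \text{ for all } j<k \text{ other than the pairs } (i,i+1),\ i\in I\}.$$
The region $D$ is convex, so near $t$ the local geodesic $\gamma$ unfolds to an arc of a great circle. The four coordinates of this arc are sinusoids, and sorting their values gives the coordinates of $\gamma$.

This unordered quadruple of sinusoids is determined by the coordinates of $\gamma$ on any open subinterval. Since $J$ is connected, the quadruple is the same for all $t$. Its members are distinct because some time is generic.

Finally, if $i\in I$, then the strands in positions $i$ and $i+1$ meet at $t$, so they cross. If $i\notin I$, then $u_i\ge u_{i+1}$ throughout $D$, so they do not cross. ∎

**Lemma 5.** *Let $s,t\in J$ be generic times with $|s-t|\le\pi$, and let $f$ be the top strand at time $t$. Then*
$$x_1(t)\not\le x_3(s)\iff f\text{ is the bottom strand at time }s.$$

*Proof.* Put $p=x_1(t)$ and let time run from $t$ to $s$, forwards or backwards. The strand $f$ starts on top and crosses each other strand at most once, so its position only moves down. We claim that at each generic time along the way, if $f$ is in position $k$, then
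$$p\le x_k\quad\text{and}\quad p\not\le x_{k-1}. \tag{2}$$

This holds at time $t$. By Lemma 4, crossings that do not involve $f$ change neither $x_{k-1}$ nor $x_k$.

When $f$ moves from position $k$ to position $k+1$, the element $x_k$ is replaced by some $x_k'\neq x_k$, while $x_{k-1}$ and $x_{k+1}$ stay fixed. Certainly $p\le x_{k+1}$. If $p\le x_k'$, then
$$p\le x_k\wedge x_k'=x_{k-1},$$
contrary to (2). So (2) persists.

At time $s$, (2) shows that $p\not\le x_3(s)$ exactly when $k=4$. ∎

*Proof of Theorem 2.* Let $\gamma\colon\mathbb R\to X$ be a local geodesic with period $L$, where $0<L<2\pi$. Suppose that at some time it is in the interior of a triangle. Let $J$ be the maximal open interval around that time on which $\gamma$ avoids the singular points, and apply Lemmas 4 and 5 on $J$. By periodicity, either $J=\mathbb R$, or $J=(t_0,t_1)$ with $t_1-t_0\le L$.

**Case 1: $J=\mathbb R$.** Let $t$ be generic and let $f$ be the top strand at $t$. Then $s=t+\pi$ is generic and $f$ is the bottom strand at $s$. Lemma 5 and periodicity give
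$$x_1(t)\not\le x_3(s)=x_3(s-L).$$
Since $|(s-L)-t|=|\pi-L|<\pi$, Lemma 5 shows that $f$ is also the bottom strand at $s-L$. As $\gamma(s-L)=\gamma(s)$, it follows that $f(s-L)=f(s)$.

This remains true when $t$ is varied slightly, so the sinusoid $f$ has period $L<2\pi$. Hence $f=0$. But $f(t)>0$, since it is the largest of four distinct numbers with sum zero. This is a contradiction.

**Case 2: $J=(t_0,t_1)$.** The points $\gamma(t_0)$ and $\gamma(t_1)$ are singular, so by continuity three strands meet at $t_0$ and three meet at $t_1$. These two triples have at least two strands in common. Thus $t_1-t_0$ is a multiple of $\pi$, and since it is at most $L$,
$$t_1-t_0=\pi.$$

The values of the strands at $t_1$ are therefore the negatives of their values at $t_0$. So one end of this arc is a vertex $p$ of rank 1 and the other is a vertex $h$ of rank 3. Reversing time if necessary, assume $p=\gamma(t_0)$. The unique top strand at $t_0$ is the unique bottom strand at $t_1$. Lemma 5, applied with $t$ just after $t_0$ and $s$ just before $t_1$, gives
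$$p\not\le h.$$

The rest of the loop, $\gamma|_{[t_1,\,t_0+L]}$, runs from $h$ to $p$ and has length $L-\pi<\pi$. It cannot meet the interior of a triangle, because it would then contain another arc of length $\pi$, by the argument just given. So it is an edge path.

If this path had at most two edges, then $p<h$, since a middle vertex would have rank 2. If it has three edges, then by parity one of them joins ranks 1 and 3, so its length is at least $2\alpha+\beta=\pi$. If it has four or more edges, its length is at least $4\alpha>\pi$. Each possibility is a contradiction. ∎

## 4. Proof of Theorem 1

It remains to translate between spindles and geodesics.

**Lemma 6.** *If $P$ has rank $3$ or $4$, then its global spindles are exactly the cycles in $X$ that are local geodesics.*

*Proof.* We show that an edge path $a,v,b$ is locally geodesic at $v$ if and only if $a$ and $b$ are complements in $[\mathbf 0,v]$ or in $[v,\mathbf 1]$. This suffices, because along a cycle with this property at every vertex the two alternatives must alternate.

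In rank 3, both conditions say that $a\ne b$. In rank 4, we use the link criterion in (F1).

If $v$ has rank 2, its link is the complete bipartite graph between the proper elements below $v$ and those above $v$, with edges of length $\pi/2$. Both conditions say that $a$ and $b$ are distinct and on the same side of $v$.

If $v$ has rank 3, its link is the graph $X([\mathbf 0,v])$, with edges of length $\pi/3$. The vertices $a$ and $b$ are at distance less than $\pi$ exactly when they are at most two edges apart. This happens exactly when they have a common upper or lower bound strictly between $\mathbf 0$ and $v$, that is, when they are not complements. The case of rank 1 is dual. ∎

**Lemma 7.** *If $P$ has rank at most $4$ and is not a lattice, then it has a short spindle.*

*Proof.* Some pair of elements has two minimal upper bounds or two maximal lower bounds. So there are elements $a,b\le c,d$ for which no $e$ satisfies $a,b\le e\le c,d$. These four elements are distinct, since a repeated one would serve as $e$.

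Choose them with $\operatorname{rk}c+\operatorname{rk}d-\operatorname{rk}a-\operatorname{rk}b$ as small as possible. Then $c,d$ are minimal upper bounds of $\{a,b\}$, and $a,b$ are maximal lower bounds of $\{c,d\}$.

Let $z$ be a maximal lower bound of $\{a,b\}$ and $w$ a minimal upper bound of $\{c,d\}$. Then $(a,c,b,d)$ is a global spindle of $[z,w]$. Each of its four edges has length $\pi/3$, $\alpha$ or $\beta$, so it is short by (1). ∎

*Proof of Theorem 1.* If $n\le 2$ there are no spindles, and $|P|$ is CAT(0): it is a point or a segment for $n\le1$, and Lemma 3 applies to the discrete space $X$ for $n=2$.

Let $n\in\{3,4\}$. By Lemma 3, we must show that $X$ is CAT(1) if and only if $P$ has no short spindles. First observe:

> (∗) Some vertex link of $X$ contains a short cycle if and only if some interval other than $P$ has a short global spindle.

For $n=3$, neither can happen. For $n=4$, the link of a rank 2 vertex is a simple bipartite graph with edges of length $\pi/2$, so it has no short cycle. The other vertex links are the diagonal links of the rank 3 intervals, and by Lemma 6 their cycles are the global spindles of those intervals. This proves (∗).

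Suppose $X$ is CAT(1). By (F3) and (∗), no interval other than $P$ has a short global spindle. By (F4) and Lemma 6, neither does $P$.

Conversely, suppose $P$ has no short spindles. By (∗), no vertex link contains a short cycle. By Lemma 7, $P$ is a lattice. A short isometrically embedded circle in $X$ would lie in the 1-skeleton, trivially if $n=3$ and by Theorem 2 if $n=4$. By Lemma 6 it would then be a short spindle. So there is no such circle, and $X$ is CAT(1) by (F3). ∎

## References

[Bo] B. H. Bowditch, *Notes on locally CAT(1) spaces*, in: Geometric Group Theory (Columbus, OH, 1992), de Gruyter, 1995, 1–48.

[BM] T. Brady and J. McCammond, *Braids, posets and orthoschemes*, Algebr. Geom. Topol. 10 (2010), 2277–2314; arXiv:0909.4778.

[BH] M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Grundlehren der mathematischen Wissenschaften 319, Springer, 1999.

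[C] R. Charney, *The Deligne complex for the four-strand braid group*, Trans. Amer. Math. Soc. 356 (2004), 3881–3897.

[EM] M. Elder and J. McCammond, *Curvature testing in 3-dimensional metric polyhedral complexes*, Experiment. Math. 11 (2002), 143–158.

[G] K. Goldman, *CAT(0) and cubulated Shephard groups*, arXiv:2310.10883.

[GH] K. Goldman and A. Herron, *The Deligne complex for the $B_3$ Artin group*, arXiv:2503.15820.

[HKS] T. Haettel, D. Kielak and P. Schwer, *The 6-strand braid group is CAT(0)*, Geom. Dedicata 182 (2016), 263–286.

[J] S. G. Jeong, *The seven-strand braid group is CAT(0)*, arXiv:2009.09350.
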